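\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Steady-State Flows with Finite Energy]{A Short Proof of Existence and Stability for Steady-State Navier-Stokes Flows with Finite Energy in the Whole Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bjorland and Schonbek proved that the steady-state Navier-Stokes equation in $\R^3$ has exactly one solution with finite energy and finite Dirichlet integral when the force is small and has no low frequencies. We prove their theorem with a single contraction in $H^1$. The estimates use only the Plancherel theorem, the inequalities of H\"older and Sobolev, and the integrability of $|\xi|^{-2}$ near the origin. No auxiliary evolution equation, convolution kernel or Lorentz space is needed. The same observation gives a short proof that every Leray solution driven by the force converges to the steady state.
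\end{abstract}

\maketitle

\section{Introduction}

A viscous incompressible fluid which fills $\R^3$ and is driven by a time independent force $f$ obeys the Navier-Stokes equations
\begin{equation}\label{NS}
u_t+u\cdot\nabla u+\nabla p=\nu\triangle u+f,\qquad \nabla\cdot u=0,
\end{equation}
with viscosity $\nu>0$. Its steady states are the solutions of
\begin{equation}\label{SNS}
U\cdot\nabla U+\nabla p=\nu\triangle U+f,\qquad \nabla\cdot U=0.
\end{equation}
The energy method bounds the Dirichlet integral of $U$. In a bounded domain the Poincar\'e inequality then bounds the energy $\|U\|_2^2$. In the whole space the low frequencies of $U$ escape this argument.

The purpose of this paper is to show that they can be handled in one line. The product $U\otimes U$ of a field with finite energy has a bounded Fourier transform. The nonlinear term therefore contributes at most a multiple of $|\xi|^{-1}$ to $\hat U(\xi)$, and in three dimensions $|\xi|^{-1}$ is square integrable near the origin.

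\subsection{Statement of Results}

Solutions of (\ref{SNS}) with finite Dirichlet integral go back to Leray \cite{L33}. Theorem \ref{main} below, which provides finite energy, is the main theorem of Bjorland and Schonbek \cite{BS}. They iterate a linearization of (\ref{SNS}) and write each iterate as the time integral of a solution to a parabolic problem. The convergence of that integral comes from decay rates, obtained by Fourier splitting and a repeated bootstrap.

The simplest earlier route to finite energy that we know, and the work closest to ours, is due to Bjorland, Brandolese, Iftimie and Schonbek \cite[Theorem 2.2]{BBIS}. They write (\ref{SNS}) as a quadratic fixed point equation, whose bilinear term is a convolution with a kernel in $L^{3/2,\infty}$. They solve it in $L^{3,\infty}$ with the H\"older and Young inequalities for Lorentz spaces. A second bilinear estimate then carries an $L^2$ bound along the iterates. Their theorem allows much rougher forces than ours, but it does not give the Dirichlet bound in (ii) or the uniqueness in (iii), for which further arguments are needed. In \cite[Remark 2.4]{BBIS} they credit a referee of \cite{BS} with noticing that $f\in\dot H^{-3/2}\cap\dot H^{-2}$, small in the first space, suffices for finite energy. Fixed point constructions in other scale invariant spaces appear in \cite{CK,KY,PP}.

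We use the same classical fixed point equation, but solve it directly in $H^1$, the space in which the theorem is stated. There is then no rough solution to construct and no bound to propagate afterwards. One bilinear estimate gives the solution, its energy and its Dirichlet integral together, and that estimate follows from the Plancherel theorem by splitting at $|\xi|=1$. Splitting in frequency, with a pointwise bound on the low modes, is Schonbek's idea for the evolution problem \cite{S}. The energy argument for uniqueness is classical and is also used in \cite{BS}.

The spaces in the statement are defined in the next subsection, and $K$ is the absolute constant fixed in (\ref{K}).

\begin{Theorem}\label{main}
Let $M,\rho_0>0$, and let $f\in X$ satisfy
\begin{itemize}
\item[(A)] $\hat f(\xi)=0$ for almost every $|\xi|<\rho_0$.
\end{itemize}
Suppose that
\[
\|f\|_X\le C(\rho_0,\nu,M):=\frac{\nu\rho_0^2}{2(1+\rho_0)}\,\min\Big\{M,\frac{\nu}{4K}\Big\}.
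\]
Then:
\begin{itemize}
\item[(i)] Equation (\ref{SNS}) has a weak solution $U\in H^1_\sigma$, that is,
\begin{equation}\label{weak}
\ip{U\cdot\nabla U}{\phi}+\nu\ip{\nabla U}{\nabla\phi}=\ip{f}{\phi}\qquad\text{for all }\phi\in\mathcal V.
\end{equation}
\item[(ii)] $\|U\|_2\le M$ and $\|\nabla U\|_2\le\nu^{-1}\|f\|_X$.
\item[(iii)] There is no other weak solution, of any size, with finite energy and finite Dirichlet integral.
\end{itemize}
\end{Theorem}

\begin{Remark}
As in \cite{BS}, the constant tends to infinity with $\nu$, so large forces are admitted when the viscosity is large.
\end{Remark}

Sections 2 and 3 contain the whole proof of Theorem \ref{main}. Section 4 is a supplement, in which the same low frequency bound gives stability under no additional smallness condition.

\begin{Theorem}\label{stable}
Let $f$ and $U$ be as in Theorem \ref{main} and let $w_0\in L^2_\sigma$. Every Leray solution $u$ of (\ref{NS}) with $u(0)=U+w_0$ satisfies
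\begin{itemize}
\item[(i)] $\|u(t)-U\|_2\le\|w_0\|_2$ for all $t\ge0$;
\item[(ii)] $\|u(t)-U\|_2\to0$ as $t\to\infty$.
\end{itemize}
\end{Theorem}

The corresponding result in \cite{BS}, and its extension in \cite{KPS}, are proved with the generalized energy inequalities of \cite{ORS} and a time dependent splitting radius. We need neither. The stability statement in \cite{BS} does not list an energy inequality among its hypotheses, although its proof rests on one for $u-U$. We include the energy inequality for $u$ in Definition \ref{Leray}, and we claim nothing about weak solutions which violate it.

\subsection{Notation}

Vector fields are real, $\ip{\cdot}{\cdot}$ is the $L^2(\R^3)$ inner product, and $\|\cdot\|_p$ is the $L^p$ norm. Matrices carry the Euclidean norm, with $(u\otimes v)_{jk}=u_jv_k$ and $(\nabla\phi)_{jk}=\partial_j\phi_k$. We set
\[
\hat g(\xi)=(2\pi)^{-3/2}\int g(x)e^{-ix\cdot\xi}\,dx,
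\]
so that $\|\hat g\|_2=\|g\|_2$ and $\|\hat g\|_\infty\le\|g\|_1$. The normalization in \cite{BS} changes $\rho_0$ only by a factor $2\pi$.

The divergence free fields in $C_0^\infty$, $L^2$ and $H^1$ form the spaces $\mathcal V$, $L^2_\sigma$ and $H^1_\sigma$. The last is a Hilbert space, and a norm without subscript is its norm:
\[
\|u\|^2=\|u\|_2^2+\|\nabla u\|_2^2=\int(1+|\xi|^2)|\hat u|^2\,d\xi.
\]
Finally, $X$ consists of the $f\in L^2_\sigma$ for which
\[
\|f\|_X=\max\Big\{\|f\|_2,\ \sup_{\phi\in\mathcal V,\ \|\nabla\phi\|_2\le1}|\ip{f}{\phi}|\Big\}<\infty.
\]

\section{Preliminaries}

We recall some textbook facts. First, $\mathcal V$ is dense in $H^1_\sigma$, so this space agrees with the one defined by completion in \cite{BS}. Indeed, after cutting off $\hat u$ near $0$ and $\infty$ we have $u=\operatorname{curl}a$ with $a=\operatorname{curl}(-\triangle)^{-1}u\in H^2$, and $C_0^\infty$ is dense in $H^2$.

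Let $S\ge1$ be a constant for the Sobolev inequality $\|v\|_6\le S\|\nabla v\|_2$, and put
\begin{equation}\label{K}
K=(4\pi+2S^3)^{1/2}.
\end{equation}
For $u,v\in H^1_\sigma$, H\"older's inequality gives $\|u\|_3\le\|u\|_2^{1/2}\|u\|_6^{1/2}\le S^{1/2}\|u\|$ and
\begin{equation}\label{product}
\|u\otimes v\|_1\le\|u\|_2\|v\|_2,\qquad
\|u\otimes v\|_2\le\|u\|_3\|v\|_6\le S^{3/2}\|u\|\,\|\nabla v\|_2.
\end{equation}

The form $b(u,v,\phi)=\ip{u\cdot\nabla v}{\phi}$ is bounded by $\|u\|_3\|\nabla v\|_2\|\phi\|_6$, so it is continuous on $(H^1_\sigma)^3$. By density, a weak solution in $H^1_\sigma$ satisfies (\ref{weak}) for every $\phi\in H^1_\sigma$. Integration by parts and density also give
\begin{equation}\label{skew}
b(u,v,\phi)=-\ip{u\otimes v}{\nabla\phi}=-b(u,\phi,v),\qquad b(u,v,v)=0.
\end{equation}
Since $\|v\otimes u\|_2=\|u\otimes v\|_2$, it follows from (\ref{product}) and (\ref{skew}) that
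\begin{equation}\label{absorb}
|b(v,u,v)|\le K\|u\|\,\|\nabla v\|_2^2.
\end{equation}

\section{$L^2$ Bounds for Steady-State Solutions}

\subsection{The Bilinear Estimate}

Let $P(\xi)$ be the orthogonal projection onto $\xi^\perp$. For $u,v\in H^1_\sigma$ define $B(u,v)$ by
\[
\widehat{B(u,v)}(\xi)=-i|\xi|^{-2}P(\xi)\sum_{j=1}^3\xi_j\,\widehat{u_jv}(\xi).
\]

\begin{Lemma}\label{bilinear}
The map $B$ is bilinear from $H^1_\sigma\times H^1_\sigma$ to $H^1_\sigma$, and for all $u,v,\phi\in H^1_\sigma$,
\[
\|B(u,v)\|\le K\|u\|\,\|v\|,\qquad \ip{\nabla B(u,v)}{\nabla\phi}=-b(u,v,\phi).
\]
\end{Lemma}

\begin{proof}
Put $G=u\otimes v$. By the definition and (\ref{product}),
\begin{equation}\label{pointwise}
|\widehat{B(u,v)}(\xi)|\le|\xi|^{-1}|\hat G(\xi)|\le|\xi|^{-1}\|u\|_2\|v\|_2.
\end{equation}
Therefore, by the Plancherel theorem and (\ref{product}),
\[
\|B(u,v)\|^2\le\int(1+|\xi|^{-2})|\hat G|^2\,d\xi
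\le2\|G\|_2^2+\|G\|_1^2\int_{|\xi|<1}\frac{d\xi}{|\xi|^2}
\le(2S^3+4\pi)\|u\|^2\|v\|^2.
\]
The field $B(u,v)$ is real because the multiplier is imaginary and odd, and it is divergence free because of $P$. As $P\hat\phi=\hat\phi$, the Plancherel theorem and (\ref{skew}) give $\ip{\nabla B(u,v)}{\nabla\phi}=\ip{G}{\nabla\phi}=-b(u,v,\phi)$.
\end{proof}

\subsection{Existence and Uniqueness}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Let $r=\min\{M,\nu/(4K)\}$ and define $F$ by $\hat F=|\xi|^{-2}\hat f$. By (A), $F\in H^1_\sigma$ and
\[
\|F\|\le(\rho_0^{-2}+\rho_0^{-1})\|f\|_2\le\nu r/2.
\]
Set $\Psi(u)=\nu^{-1}\big(F+B(u,u)\big)$. If $\|u\|,\|v\|\le r$, Lemma \ref{bilinear} gives
\begin{gather*}
\|\Psi(u)\|\le r/2+Kr^2/\nu\le r,\\
\|\Psi(u)-\Psi(v)\|=\nu^{-1}\|B(u,u-v)+B(u-v,v)\|\le\tfrac12\|u-v\|.
\end{gather*}
So $\Psi$ is a contraction of the closed ball of radius $r$ in $H^1_\sigma$, and it has a fixed point $U$ there. For every $\phi\in H^1_\sigma$,
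\[
\nu\ip{\nabla U}{\nabla\phi}=\ip{\nabla F+\nabla B(U,U)}{\nabla\phi}=\ip{f}{\phi}-b(U,U,\phi),
\]
which is (\ref{weak}).

(ii) We have $\|U\|_2\le r\le M$. Taking $\phi=U$ and using (\ref{skew}),
\[
\nu\|\nabla U\|_2^2=\ip{f}{U}\le\|f\|_X\|\nabla U\|_2.
\]

(iii) Let $V\in H^1_\sigma$ be any weak solution and put $Y=V-U$. Subtract the two equations and take $\phi=Y$. By (\ref{skew}), (\ref{absorb}) and $K\|U\|\le\nu/4$,
\[
\nu\|\nabla Y\|_2^2=-b(V,Y,Y)-b(Y,U,Y)\le\frac\nu4\|\nabla Y\|_2^2.
\]
Thus $\nabla Y=0$, and $Y=0$ because $Y\in L^2$.
\end{proof}

\begin{Remark}
Assumption (A) served only to bound $F=(-\triangle)^{-1}f$. The proof applies to every $f\in X$ with $F\in H^1_\sigma$ and $\|F\|\le\nu r/2$. Conversely, if $U\in H^1_\sigma$ is any weak solution, then $F=\nu U-B(U,U)$ lies in $H^1_\sigma$. So $|\xi|^{-2}\hat f\in L^2$ is the exact low frequency requirement, as was found in \cite{BBIS}.
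\end{Remark}

\section{Stability of Solutions}

We work with the class of solutions introduced in \cite{L34}.

\begin{Definition}\label{Leray}
A \emph{Leray solution} of (\ref{NS}) is a map $u:[0,\infty)\to L^2_\sigma$ which lies in $L^\infty(0,T;L^2_\sigma)\cap L^2(0,T;H^1_\sigma)$ for every $T$ and has two properties. First, for all $\phi\in\mathcal V$ and $0\le s\le t$,
\begin{equation}\label{evol}
\ip{u(t)-u(s)}{\phi}=\int_s^t\big(\ip{f}{\phi}-\nu\ip{\nabla u}{\nabla\phi}-b(u,u,\phi)\big)\,d\tau.
\end{equation}
Second, for $s=0$ and almost every $s>0$ (we call these times \emph{admissible}), and for all $t\ge s$,
\begin{equation}\label{energy}
\tfrac12\|u(t)\|_2^2-\tfrac12\|u(s)\|_2^2\le\int_s^t\big(\ip{f}{u}-\nu\|\nabla u\|_2^2\big)\,d\tau.
\end{equation}
\end{Definition}

Since $|b(u,u,\phi)|\le K\|u\|^2\|\phi\|$, identity (\ref{evol}) extends to all $\phi\in H^1_\sigma$. For the rest of the paper $u$ and $U$ are as in Theorem \ref{stable}, and $w=u-U$.

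\subsection{Energy Inequality for $w$}

The following computation is the usual one from weak-strong uniqueness \cite{Se}.

\begin{Lemma}\label{relative}
For admissible $s$ and all $t\ge s$,
\[
\|w(t)\|_2^2+\nu\int_s^t\|\nabla w\|_2^2\,d\tau\le\|w(s)\|_2^2.
\]
\end{Lemma}

\begin{proof}
Subtract (\ref{evol}) with $\phi=U$ from (\ref{energy}) to get
\[
\tfrac12\|w(t)\|_2^2-\tfrac12\|w(s)\|_2^2\le\int_s^t\big(\ip{f}{w}-\nu\ip{\nabla u}{\nabla w}+b(u,u,U)\big)\,d\tau.
\]
By (\ref{weak}), $\ip{f}{w}=\nu\ip{\nabla U}{\nabla w}+b(U,U,w)$. By (\ref{skew}), $b(u,u,U)=-b(u,U,w)$. So the integrand equals $-\nu\|\nabla w\|_2^2-b(w,U,w)$, which by (\ref{absorb}) is at most $-\frac{3\nu}4\|\nabla w\|_2^2$.
\end{proof}

\subsection{Decay of $w$}

\begin{proof}[Proof of Theorem \ref{stable}]
Part (i) is Lemma \ref{relative} with $s=0$. In particular $A=\sup_t\|u(t)\|_2^2+\|U\|_2^2$ is finite.

For (ii), put $\beta=B(u,u)-B(U,U)$. By (\ref{pointwise}), $|\hat\beta(\tau,\xi)|\le A/|\xi|$. Combining (\ref{evol}), (\ref{weak}) and Lemma \ref{bilinear},
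\[
\ip{w(t)-w_0}{\phi}=\int_0^t\ip{\nabla(\beta-\nu w)}{\nabla\phi}\,d\tau\qquad\text{for all }\phi\in H^1_\sigma.
\]
All the fields here are divergence free, so
\[
\hat w(t)=\hat w_0+\int_0^t|\xi|^2(\hat\beta-\nu\hat w)\,d\tau\qquad\text{in }L^2(\{|\xi|<1\}).
\]
Multiplication by $|\xi|^2$ is bounded on this space, so variation of constants applies. For every $t$ and almost every $|\xi|<1$ it gives
\[
|\hat w(t,\xi)|\le|\hat w_0(\xi)|+\int_0^t|\xi|^2e^{-\nu|\xi|^2(t-\tau)}\frac{A}{|\xi|}\,d\tau
\le|\hat w_0(\xi)|+\frac{A}{\nu|\xi|}=:h(\xi).
\]
The function $h$ does not depend on time and is square integrable on the unit ball. For $0<R<1$ and admissible $s$, Lemma \ref{relative} and the Plancherel theorem yield
\[
\limsup_{t\to\infty}\|w(t)\|_2^2\le\|w(s)\|_2^2\le\int_{|\xi|<R}h^2\,d\xi+R^{-2}\|\nabla w(s)\|_2^2.
\]
Since $\int_0^\infty\|\nabla w\|_2^2\,d\tau<\infty$, the last term has infimum zero over admissible $s$. Take this infimum and then let $R\to0$.
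\end{proof}

\end{document}
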